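\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rs}{\mathbin{\hat{+}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sec}[1]{\refstepcounter{section}\bigskip
  \begin{center}{\bf\large\arabic{section}. #1}\end{center}}

\title{Sumsets and restricted sumsets in multiplicative subgroups of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We determine, in every finite field, the multiplicative subgroups $H$ of the form $A+A$ or $A\rs A$.
Unless $H\cup\{0\}$ is a subfield, the first representation forces $|H|=1$, the second forces
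$|H|\in\{1,3,6\}$, and the sets $A$ can be listed. Nothing is assumed about the characteristic,
the size of the field or the index of $H$. Both statements follow from inverse theorems for large
sets whose sums lie in $H$.
}

\Sec{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, and let $H\subseteq\F_q^*$ be a multiplicative
subgroup of order $d$. For $A,B\subseteq\F_q$ write
$$
 A+B=\{a+b : a\in A,\ b\in B\},\qquad A\rs A=\{a+a' : a,a'\in A,\ a\ne a'\}.
$$
S\'ark\"ozy \cite{Sar} conjectured that the quadratic residues modulo a large prime are not of the
form $A+B$ with $|A|,|B|\ge2$. The case of equal summands and its restricted version were settled
by Shkredov \cite{Shk}.

\begin{theorem}[Shkredov]\label{t:shk}
Let $R$ be the group of quadratic residues modulo an odd prime $p$. If $R=A+A$ then $p=3$.
If $R=A\rs A$ then $p\in\{3,7,13\}$, and there are four such sets $A$ in all.
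\end{theorem}

Over prime fields these questions have since been answered for every proper subgroup. Hanson and
Petridis \cite{HP} proved that $A+B\subseteq H$ implies $|A||B|\le d$, which disposes of the
equation $H=A+A$. Kalmynin \cite{Kal} proved S\'ark\"ozy's conjecture, and Rudnev and Tyrrell
\cite{RT} showed that a nontrivial decomposition $H=A+B$ requires $d=4$. Yip and Yoo \cite{YY},
see also Cochrane, Yip and Yoo \cite{CYY}, showed that $H=A\rs A$ requires $d\in\{1,3,6\}$.
Recently Cochrane \cite{C2} obtained $\min\{|A|,|B|\}<10d^{2/5}$ whenever $A+B\subseteq H$.

All these proofs use that certain binomial coefficients are prime to $p$. In $\F_q$ this often
fails, and because of subfields the inequality of Hanson and Petridis is false. Yip \cite{Y1}
recovered the inequality under a non-vanishing hypothesis on a binomial coefficient and excluded
$H=A+A$ in a number of cases. In \cite{Y2} he proved that the nonzero squares of $\F_q$ are not a
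restricted sumset for odd $q>13$, and obtained partial results for other subgroups. See
\cite{Shp,C1} for more on decompositions in $\F_q$.

Our main result solves both equations of Theorem \ref{t:shk} for all $q$ and all $H$.

\begin{theorem}\label{t:main}
Let $H\subseteq\F_q^*$ be a subgroup of order $d$ and let $A\subseteq\F_q$. Suppose that
$H\cup\{0\}$ is not a subfield.

${\bf 1)}$ $A+A=H$ if and only if $d=1$ and $A=\{1/2\}$.

${\bf 2)}$ $A\rs A=H$ if and only if $d\in\{1,3,6\}$ and $A$ is a set from Example \ref{e:sets}.

\noindent If $H\cup\{0\}$ is a subfield, then $H$ is of the form $A\rs A$ exactly when
$d\notin\{2,4,8\}$, and of the form $A+A$ exactly when $d\notin\{2,4,8\}$ and $q$ is odd.
\end{theorem}

Theorem \ref{t:shk} is the case $q=p$, $d=(p-1)/2$. Apart from very small sets, the equalities
$A+A=H$ and $A\rs A=H$ are used only through an inclusion and a count. Call a set $S$
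{\it degenerate} (with respect to $H$) if $S\subseteq cF$ for some $c\in H$ and some subfield $F$
with $F^*\subseteq H$. The group $H$ itself is degenerate precisely when $H\cup\{0\}$ is a subfield.

\begin{theorem}\label{t:inverse}
Let $H\subseteq\F_q^*$ be a subgroup of order $d$ and let $A,B\subseteq\F_q$.

${\bf 1)}$ If $A+B\subseteq H$, $|A|,|B|\ge2$ and $|A||B|\ge 3d/2$, then $A+B$ is degenerate.

${\bf 2)}$ If $A\rs A\subseteq H$, $|A|\ge5$ and $\binom{|A|}{2}\ge d$, then $A\rs A$ is degenerate.
\end{theorem}

Outside the subfield case we also exclude $H=A+A+C$ with $|A|\ge2$, and we show that a sumset
$A+A\subseteq H$ misses at least $d/4-\sqrt d$ elements of $H$; see Corollary \ref{c:AA}.

The starting point is the auxiliary polynomial of Hanson and Petridis. We do not try to prove that
it is nonzero. Its vanishing means that a certain interpolation polynomial has small degree, and
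this forces a power of the Frobenius map to act linearly on $A+B$. For restricted sums we also use
the polynomials introduced by Yip \cite{Y2} and employed in \cite{CYY}. The further ingredient is
to regard the missing sum $a+a$ as a single error and to remove it with Hankel determinants, as in
Peterson's decoding algorithm \cite{Pet}. This gives enough information about the base $p$ digits
of $d$ to reach a contradiction.

\Sec{Notation and auxiliary results}

Let $K$ be an algebraic closure of $\F_q$. We have $p\nmid d$ and $H=\{s\in K: s^d=1\}$. Powers of
$p$ include $1$. Put $\gamma_i=\binom{d+i-1}{i}$, so that over the integers
\begin{equation}\label{f:gamma}
 (1-Z)^{-d}=\sum_{i\ge0}\gamma_iZ^i,\qquad i\gamma_i=(d+i-1)\gamma_{i-1}.
\end{equation}
Statements such as $\gamma_i\neq0$ refer to the image of $\gamma_i$ in $K$. For $N\ge1$ let $I(N)$
be the set of $i\ge 0$ for which the coefficient of $Z^i$ in $(1-Z)^{-N}$ is nonzero modulo $p$.
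This set is infinite and contains $0$.

\begin{lemma}\label{l:gap}
Let $u<v$ be consecutive elements of $I(N)$, let $Q$ be the largest power of $p$ dividing $v$, and
let $u_0\in[0,Q)$ be the residue of $-N$ modulo $Q$. Then $u=v-Q+u_0$. In particular $Q\mid N+u$,
and either $v=Q$ or $v\le2(u-u_0)$.
\end{lemma}

\begin{proof}
Let $-N=\sum_jn_jp^j$ be the $p$-adic expansion. In $\F_p[[Z]]$ we have
$(1-Z)^{-N}=\prod_j(1-Z^{p^j})^{n_j}$. Hence $i\in I(N)$ if and only if, for every $j$, the $j$th
digit of $i$ is at most $n_j$. So $u$ is obtained from $v$ by lowering its lowest nonzero digit by
one and replacing the digits below it by the $n_j$. If $v\ne Q$ then $v\ge2Q$, that is,
$v\le2(v-Q)$.
\end{proof}

Let $A\subseteq K$ have size $n\ge2$. Put
$$
 f(x)=\prod_{a\in A}(x+a),\qquad c_a=\prod_{a'\in A\setminus\{a\}}(a-a')^{-1}.
$$
By Lagrange interpolation, if $\deg U<n$ then $\sum_ac_aU(a)$ is the coefficient of $y^{n-1}$ in
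$U(y)$. Together with the partial fraction expansion of $1/f$ this gives
\begin{equation}\label{f:lagr}
 \sum_{a\in A}c_a(x+a)^j=
 \begin{cases}
  1,& j=n-1,\\ 0,&0\le j\le n-2,\\ (-1)^{n-1}/f(x),& j=-1.
 \end{cases}
\end{equation}
For $0\le r\le n-1$ define
$$
 \Phi_r(x)=\sum_{a\in A}c_a(x+a)^{d+n-1-r}-\delta_{r,0},
$$
where $\delta_{r,0}$ is the Kronecker symbol. The polynomial $\Phi_0$ is that of \cite{HP}. Since
$\sum_ac_aa^j=0$ for $0\le j\le n-2$, we have
\begin{equation}\label{f:deg}
 \deg\Phi_r\le d-r.
\end{equation}
The next lemma is the computation of \cite{HP}, with one exceptional element allowed.

\begin{lemma}\label{l:local}
Let $b\in K$ and $a_0\in A$ be such that $a+b\in H$ for all $a\in A\setminus\{a_0\}$. Put $t=x-b$.

${\bf 1)}$ If $a_0+b\ne0$ and $\eps=1-(a_0+b)^{-d}$, then in $K[[t]]$
\begin{equation}\label{f:local}
 \Phi_r=\eps c_{a_0}(x+a_0)^{d+n-1-r}+\sum_{i\ge n-r}\gamma_it^i\sum_{a\in A}c_a(x+a)^{n-1-r-i}.
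\end{equation}
The double sum equals $\theta_b\gamma_{n-r}t^{n-r}+O(t^{n-r+1})$, where
$\theta_b=(-1)^{n-1}/f(b)\ne0$.

${\bf 2)}$ If $a_0+b=0$, then $\Phi_r=O(t^{n-1-r})$.
\end{lemma}

\begin{proof}
If $a+b\ne0$ then
$$
 (a+b)^{-d}(x+a)^d=\Big(1-\frac t{x+a}\Big)^{-d}=\sum_{i\ge0}\gamma_it^i(x+a)^{-i}.
$$
Multiply by $c_a(x+a)^{n-1-r}$, sum over $a$ and apply (\ref{f:lagr}). This gives the first part.
In the second part the congruence
$$
 (x+a)^{d+n-1-r}\equiv\sum_{i=0}^{n-1-r}\gamma_it^i(x+a)^{n-1-r-i}\pmod{t^{n-1-r}}
$$
holds for $a\ne a_0$ by the same expansion, and for $a=a_0$ because both sides are divisible by
$t^{n-1-r}$. Now sum with the weights $c_a$.
\end{proof}

We shall also need a standard fact on Hankel determinants.

\begin{lemma}\label{l:hankel}
Let $g_0,g_1,\ldots\in K$ and $G_l=\det(g_{i+j})_{0\le i,j<l}$. Suppose that $L\ge1$ and $G_l=0$
for $2\le l\le L$.

${\bf 1)}$ If $g_0=0$, then $g_0=\dots=g_{L-1}=0$.

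${\bf 2)}$ If $g_0\ne0$ and $\lambda=g_1/g_0$, then $g_j=\lambda g_{j-1}$ for $1\le j\le L$, and
$G_{L+1}=\pm g_0(g_{L+1}-\lambda g_L)^L$.
\end{lemma}

\begin{proof}
If $g_0=\dots=g_{l-1}=0$, the matrix of $G_{l+1}$ vanishes above its antidiagonal, so
$G_{l+1}=\pm g_l^{l+1}$. If $g_j=\lambda g_{j-1}$ for $1\le j\le l$, subtract from every row but
the first $\lambda$ times the preceding one and expand along the first column. This gives
$G_{l+1}=\pm g_0(g_{l+1}-\lambda g_l)^l$. Both parts follow by induction.
\end{proof}

\Sec{Sumsets}

Subfields enter through the following lemma.

\begin{lemma}\label{l:rigid}
Let $P,Q$ be powers of $p$, let $m,J\ge1$ with $p\nmid m$, and let $A,B\subseteq K$ satisfy
$|A|\ge2J$, $|B|\ge2$ and $s^{mQ}=s^{JP}$ for all $s\in A+B$. Suppose that $R\in K[X,y]$ is monic of
degree $J$ in $y$ and
$$
 R(X,a^P)=(X+a^Q)^m\qquad\text{for all }a\in A.
$$
Then there are $\kappa\in K^*$ and a power $\nu\le J$ of $p$ such that $s^Q=\kappa s^{\nu P}$ for
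all $s\in A+B$. Moreover, $X-b^Q+\kappa(y+b^P)^\nu$ divides $R$ for every $b\in B$.
\end{lemma}

\begin{proof}
Write the coefficient of $X^{m-1}$ in $R$ as $m\rho(y)$. Then $\rho(a^P)=a^Q$ for $a\in A$, so
$\nu:=\deg\rho$ lies between $1$ and $J$. Since $R$ is monic in $y$, the derivative $R_X$ has
degree at most $J-1$ in $y$. Therefore $mR-(X+\rho(y))R_X$ has degree at most $2J-1$ in $y$. It
vanishes at the $|A|$ points $y=a^P$, so it is zero, and $X+\rho(y)$ divides $R$.

For $b\in B$ the polynomials $R(b^Q,y)$ and $(y+b^P)^J$ agree at all the points $a^P$, so they are
equal. Thus $\rho(y)+b^Q$ divides $(y+b^P)^J$, and
$$
 \rho(y)+b^Q=\kappa(y+b^P)^\nu,
$$
where $\kappa$ is the leading coefficient of $\rho$. Putting $y=a^P$ gives the required relation.
For distinct $b,b'\in B$ the difference $(y+b^P)^\nu-(y+b'^P)^\nu$ is constant. If $P'$ is the
largest power of $p$ dividing $\nu$, this difference has degree exactly $\nu-P'$. Hence $\nu=P'$.
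\end{proof}

The next theorem contains the first part of Theorem \ref{t:inverse}.

\begin{theorem}\label{t:AB}
Let $A,B\subseteq\F_q$, $|A|,|B|\ge2$, $A+B\subseteq H\cup\{0\}$, and put $z=|B\cap(-A)|$. Each of
the following conditions implies that $A+B$ is degenerate:

${\bf (a)}$ $(|A|+1)(|B|+1)>2(d+z+1)$;

${\bf (b)}$ $z=0$ and $|A||B|\ge3d/2$.
\end{theorem}

\begin{proof}
We use induction on $d$. It is enough to find powers $Q_1<Q_2\le2d$ of $p$ and $\kappa\in K^*$ with
\begin{equation}\label{f:goal}
 s^{Q_1}=\kappa s^{Q_2}\qquad\text{for all }s\in A+B.
\end{equation}
Indeed, take a nonzero $c\in A+B$ and let $F\subseteq K$ be the field with $Q_2/Q_1$ elements. Then
(\ref{f:goal}) gives $A+B\subseteq cF$. If $H\subseteq F$, then $H=F^*$ because $|F^*|<2d$.
Otherwise apply the induction hypothesis to $c^{-1}A$, $c^{-1}B$ and the smaller group $H\cap F$.

Put $n=|A|$ and $\beta=|B|$, and in case (b) assume that $n\le\beta$. Let $e\in[0,n]$ be the
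largest integer such that $\Phi_r=0$ for all $r<e$, and put $J=n-e$.

Suppose that $e\ge1$. Let $R_0(x,y)$ be the polynomial of degree less than $n$ in $y$ with
$R_0(x,a)=(x+a)^{d+J}$ for $a\in A$. For $0\le l\le e-1$ we have
$$
 \sum_ac_aR_0(x,a)(x+a)^l=\Phi_{e-1-l}+\delta_{l,e-1}=\delta_{l,e-1}.
$$
Taking $l=0,1,\dots,e-1$ in turn, we see that $R_0$ is monic of degree $J$ in $y$. In particular
$J\ge1$, since $(x+a)^d\neq1$.

Thus $e\le n-1$ and $\Phi_e\ne0$ in all cases. By Lemma \ref{l:local} the polynomial $\Phi_e$ has
at least $J\beta-z$ zeros, counted with multiplicity. By (\ref{f:deg}),
\begin{equation}\label{f:J}
 J(\beta-1)\le d+z-n.
\end{equation}

{\bf (a)} The hypothesis says that $2(d+z-n)<(n+1)(\beta-1)$. Hence $2J\le n$ and $e\ge1$. As
$n\le d+1$, we also have $J\le d$. Write $d+J=mQ$, where $Q$ is a power of $p$ and $p\nmid m$.
Lagrange's formula shows that $R_0(x,y)=R(x^Q,y)$ for a polynomial $R$ with $R(X,a)=(X+a^Q)^m$,
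and also that
$$
 R_0(x,-x)=(-1)^{n-1}f(x)\Phi_e(x)\ne0.
$$
Apply Lemma \ref{l:rigid} with $P=1$. If $\nu=Q$, then $\kappa=1$ and $(x+y)^Q$ divides $R_0$,
contrary to the last display. So $\nu\ne Q$, and (\ref{f:goal}) holds because $\nu,Q\le d+J\le2d$.

{\bf (b)} Now $d-n<\frac{2n}3(\beta-1)$, so $J<2n/3$ and $e\ge1$. Let $u\le J<v$ be consecutive
elements of $I(d)$. For $b\in B$ and $r<e$ we use (\ref{f:local}) with $\eps=0$. If $v\le n$, then
$\Phi_{n-v}$ has a nonzero coefficient at $t^v$, although $n-v<e$. Hence $w:=v-n\ge1$. Comparing
the coefficients of $t^v$ in (\ref{f:local}), we get
$$
 \sum_ac_a(a+b)^{-w-1-r}=0\qquad(b\in B,\ 0\le r<e).
$$
So the rational function $W(x)=\sum_ac_a(x+a)^{-w-1}$ vanishes to order at least $e$ at each point
of $B$. It has $n$ poles of order $w+1$, and it vanishes to order $w+n$ at infinity. Therefore
$e\beta\le w(n-1)<w\beta$, and
$$
 v>n+e>4n/3>2u.
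$$
By Lemma \ref{l:gap} the number $v>1$ is a power of $p$, and $d+u=Mv$ for an integer $M\ge1$. Thus
$p\nmid u$ and $s^u=s^{Mv}$ on $H$. Also $d+u<\frac{2n}3(\beta+1)$, so $2M\le\beta$.

Let $R(X,y)$ be the polynomial of degree less than $\beta$ in $y$ with $R(X,b^v)=(X+b)^u$ for
$b\in B$. Then $R(a,y)=(y+a^v)^M$ for all $a\in A$. Since $\deg_XR\le u<n$, it follows that $R$ is
monic of degree $M$ in $y$. Apply Lemma \ref{l:rigid} with $A$ and $B$ interchanged and with
$(P,Q,m,J)$ replaced by $(v,1,u,M)$. We obtain $s=\kappa s^{\nu v}$ on $A+B$, where
$1<\nu v\le d+u\le2d$. This is (\ref{f:goal}).
\end{proof}

\begin{corollary}\label{c:AA}
Suppose that $H\cup\{0\}$ is not a subfield, and let $A,C\subseteq\F_q$ with $|A|\ge2$.

${\bf 1)}$ $A+A+C\ne H$. In particular, $H$ is not the sum of two or more copies of $A$.

${\bf 2)}$ If $A+A\subseteq H$, then $|A+A|<\frac34d+\sqrt d$.
\end{corollary}

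\begin{proof}
Suppose that $H=A+B$ with $B=A+C$. Let $a+b$ be an element with only one such representation, and
write $b=a'+c$. Then $a+b=a'+(a+c)$, so $a=a'$. Thus $b$ determines $a$, and at most $|B|$ elements
of $H$ have a unique representation. Hence $|A||B|\ge2d-|B|$ and
$$
 (|A|+1)(|B|+1)\ge2d+|A|+1>2(d+1).
$$
By Theorem \ref{t:AB}(a) the group $H$ is degenerate, a contradiction.

In the second part, if $A+A$ is degenerate then it lies in a coset of a proper subgroup of $H$, so
$|A+A|\le d/2$. Otherwise $|A|^2<3d/2$ by Theorem \ref{t:AB}(b), and we use
$|A+A|\le|A|(|A|+1)/2$.
\end{proof}

The first part of Theorem \ref{t:main} follows. We finish the section with the subfield case.

\begin{proposition}\label{p:sub}
Let $F\subseteq\F_q$ be a subfield with $Q$ elements. If $Q$ is even, then $F^*=F\rs F$, and $F^*$
is not of the form $A+A$. If $Q$ is odd, then each of the equations $A+A=F^*$ and $A\rs A=F^*$ is
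solvable if and only if $Q\notin\{3,5,9\}$.
\end{proposition}

\begin{proof}
The even case is clear, so let $Q$ be odd. Call $T\subseteq F^*$ a {\it half} if it contains exactly
one element of each pair $\pm x$, and write $T_0=T\cup\{0\}$. Both $T+T$ and $T_0\rs T_0$ lie in
$F^*$. A solution of the first equation is contained in a half. A solution of the second has at
least three elements, so it lies in $F$, and hence in some $T_0$. It is therefore enough to examine
the $2^{(Q-1)/2}$ halves.

Fix $s\in F^*$. If $s\notin T+T$, then $x\in T\setminus\{s\}$ implies $x-s\in T$. So $T$ contains or
avoids each coset of the line $\F_ps$ other than the line itself, and
$T\cap\F_ps=\{js:1\le j\le\frac{p-1}2\}$. If $s\notin T_0\rs T_0$, then $-s\in T$, and the same
implication holds for $x\ne s/2$. The conclusion about the cosets is unchanged, and
$T\cap\F_ps=\{js:\frac{p+1}2\le j\le p-1\}$. In either problem, then, $s$ is missed by at most
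$2^{(Q/p-1)/2}$ halves. A solution exists as soon as $Q-1<2^{(Q-Q/p)/2}$. This holds for $Q=7$, and
for $Q\ge11$ because $Q<2^{Q/3}$.

For $Q=3,5$ both sets have at most $\binom{|T|+1}2<Q-1$ elements. For $Q=9$ the sets
$(x+\F_3s)\cup\{s\}$ with $s\ne0$ and $x\notin\F_3s$ give $16$ distinct halves, hence all of them.
For such a half $s\notin T+T$ and $-s\notin T_0\rs T_0$.
\end{proof}

\Sec{Restricted sumsets}

Here we prove the second parts of Theorems \ref{t:inverse} and \ref{t:main}.

\begin{example}\label{e:sets}
Let $p$ be odd. The following sets satisfy $A\rs A=H$.

{\bf (a)} $d=1$ and $A=\{a,1-a\}$ with $a\ne1/2$.

{\bf (b)} $d=3$ and $A=-H$.

{\bf (c)} $d=6$ and $A=\pm\{0,1,\omega,\omega^2\}$, where $\omega$ has order $3$.

\noindent For $q=3,7,13$ respectively, these are the four sets of \cite{Shk}. Part (c) shows that
the condition $|A|\ge5$ in Theorem \ref{t:inverse} cannot be weakened.
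\end{example}

The final contradiction will usually come from the next lemma. Its first step is close to the
Frobenius arguments of Cochrane \cite{C1}.

\begin{lemma}\label{l:cauchy}
Let $p$ be odd, $A\rs A\subseteq H$ and $|A|=n\ge5$. If $d\mid mQ+1$, where $m\ge1$ and $Q$ is a
power of $p$, then $2m\ge n-1$.
\end{lemma}

\begin{proof}
Put $U_a(X)=(X+a^Q)^m$, so that $U_a(b^Q)=1/(a+b)$ for distinct $a,b\in A$. For distinct
$a,a'\in A$ the polynomial
$$
 U_aU_{a'}+\frac{U_a-U_{a'}}{a-a'}
$$
is monic of degree $2m$ and vanishes at $b^Q$ for all $b\in A\setminus\{a,a'\}$. Hence $2m\ge n-2$.

Suppose that equality holds. Then $m\ge2$, and the second summand has degree at most $m-1\le2m-3$.
So the roots of $U_aU_{a'}$ have the same first and second power sums as the $n-2$ elements $b^Q$.
It follows that $(m-1)(a^Q+a'^Q)$ and $(m+1)(a^{2Q}+a'^{2Q})$ do not depend on the pair $a\ne a'$.
Fixing $a$ and varying $a'$, we get $m\equiv1\equiv-1\pmod p$, which is impossible.
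\end{proof}

In the next two propositions we assume that
\begin{equation}\label{f:star}
\begin{gathered}
 A\rs A\subseteq H,\qquad n=|A|\ge5,\qquad \sigma:=\binom n2-d\ge0,\\
 2b_0\notin H\cup\{0\}\ \text{ for some }b_0\in A.
\end{gathered}
\end{equation}
In particular $p$ is odd and $d\ge n-1$. Put $k=\lfloor n/2\rfloor$ and $h=\lceil n/2\rceil$. For
nonzero $b\in A$ put $\eps_b=1-(2b)^{-d}$; thus $\eps_{b_0}\ne0$. Lemma \ref{l:local} applies to
every $b\in A$ with $a_0=b$.

\begin{proposition}\label{p:psi}
Assume (\ref{f:star}). Then $\gamma_k\ne0$, $\gamma_h\ne0$, and $p$ divides the coefficient
$\Lambda$ of $Z^{n-1}$ in $(1+Z)^{d+k-1}(1-Z)^k$. If $n$ is odd, then $d=nk$. If $n$ is even, then
$\eps_b\ne0$ for all nonzero $b\in A$.
\end{proposition}

\begin{proof}
For $j=0,1$ consider
$$
 \Psi_j=\sum_ac_a(x+a)^{d+h-1-j}(x-a)^k-(-1)^k\delta_{j,0}
       =\sum_{r=0}^k\binom kr(-1)^{k-r}(2x)^r\Phi_{r+j}.
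$$
By (\ref{f:deg}) we have $\deg\Psi_j\le d-j$. By Lemma \ref{l:local}, at a nonzero $b\in A$
\begin{equation}\label{f:psi}
 \Psi_j=\eps_bc_b(x+b)^{d+h-1-j}t^k+\theta_b(2b)^k\gamma_{h-j}t^{h-j}+O(t^{h-j+1}).
\end{equation}
If $0\in A$, then $\Psi_j$ vanishes at $0$ to order at least $n-2\ge k$.

Let $n$ be even. Then $\Psi_0$ has at least $nk>d$ zeros, so $\Psi_0=0$. The coefficient of $t^k$
in (\ref{f:psi}) shows that $\eps_b\ne0$ if and only if $\gamma_k\ne0$. Taking $b=b_0$ we get
$\gamma_k\ne0$, and then all the $\eps_b$ are nonzero.

Let $n$ be odd. Then $\Psi_0$ has order exactly $k$ at $b_0$, and at least $k$ at the other points
of $A$. So $nk\le d$, and therefore $d=nk$. Now $\Psi_1$ has at least $nk>d-1$ zeros, so
$\Psi_1=0$. As before this gives $\gamma_k\ne0$. By (\ref{f:gamma}) we have
$\gamma_{k+1}=2k\gamma_k$ over the integers, and $p\nmid2k$ because $k\mid d$. Thus $\gamma_h\ne0$.

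In both cases $\sum_ac_a(x+a)^{d+k-1}(x-a)^k$ is constant. Its coefficient at $x^{d+2k-n}$ equals
$\Lambda$, so $\Lambda=0$ in $K$.
\end{proof}

Put $g_j=\gamma_{n-2-j}$ for $0\le j\le n-2$, and let $G_l$ be the Hankel determinants of this
sequence. Note that $g_{k-2}=\gamma_h\ne0$.

\begin{proposition}\label{p:det}
Assume (\ref{f:star}) and let $n\ne7$. Then $G_l=0$ for $2\le l\le h-2$. If $n$ is even and
$G_{k-1}\ne0$, then either $\sigma=0$, or $\sigma=1$ and $0\notin A$.
\end{proposition}

\begin{proof}
For $2\le s\le k$ let $\Delta_s=\det(\Phi_{i+j})_{0\le i,j<s}$. By (\ref{f:deg}) its degree is at
most $s(d-s+1)$.

Let $b\in A$ be nonzero. Subtract from every row but the first $(x+b)^{-1}$ times the preceding
row, and then do the same with the columns. By Lemma \ref{l:local} the $(i,j)$ entry becomes
$\theta_b\gamma_{n-i-j}t^{n-i-j}+O(t^{n-i-j+1})$, except that the $(0,0)$ entry keeps the additional
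term $\eps_bc_b(x+b)^{d+n-1}$. Hence
$$
 \Delta_s=\eps_bc_b(2b)^{d+n-1}\theta_b^{s-1}G_{s-1}\,t^{(s-1)(n-s)}+O\big(t^{(s-1)(n-s)+1}\big).
$$
If $0\in A$, the same lemma shows that $\Delta_s$ has order at least $s(n-s)$ at $0$.

Suppose that $G_{s-1}\ne0$. The expansion at $b_0$ shows that $\Delta_s\ne0$. Let $\iota=1$ if
$0\in A$, and $\iota=0$ otherwise. Counting zeros gives
$$
 n(s-1)(n-s)+\iota(n-s)\le s(d-s+1).
$$
After the substitution $d=\binom n2-\sigma$ this becomes
$$
 (n-1)(s-2)\Big(\frac n2-s\Big)+s\sigma\le(1-\iota)(n-s).
$$
If $3\le s<n/2$ and $n\ne7$, then $(s-2)(n/2-s)\ge1$ and the inequality fails. If $s=n/2$, it says
that $\sigma+\iota\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}, part 2]
If $2a\in H\cup\{0\}$ for all $a\in A$, then Theorem \ref{t:AB}(a) applies with $B=A$, since
\begin{equation}\label{f:diag}
 2(d+z+1)\le n(n-1)+2n+2<(n+1)^2\qquad(n\ge2).
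\end{equation}
So it remains to show that (\ref{f:star}) is impossible.

If $n=5$, then $d=10$ and $\Lambda=330-2\cdot165+55=55=\gamma_2$. If $n=7$, then $d=21$ and
$$
 \Lambda=100947-3\cdot33649+3\cdot8855-1771=14\cdot1771=14\gamma_3,
$$
while $p\ne2,7$. Both cases contradict Proposition \ref{p:psi}. From now on $n=6$ or $n\ge8$.

We shall use the following consequence of (\ref{f:gamma}). If $\gamma_{i-1}=\lambda\gamma_i$ and
$\gamma_i\ne0$, then $i=\lambda(d+i-1)$ in $K$. If this holds for two consecutive values of $i$,
then
\begin{equation}\label{f:lambda}
 \lambda=1\qquad\text{and}\qquad d\equiv1\pmod p.
\end{equation}

{\bf Case 1: $G_{k-1}=0$.} By Proposition \ref{p:det} this case includes all odd $n$, and we have
$G_2=\dots=G_{k-1}=0$. Since $g_{k-2}\ne0$, Lemma \ref{l:hankel} shows that $g_0\ne0$ and that
$\gamma_{i-1}=\lambda\gamma_i$ for $h\le i\le n-2$, with $\lambda\ne0$. So (\ref{f:lambda}) holds.

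The coefficients $\gamma_i-\gamma_{i-1}$ of $(1-Z)^{-(d-1)}$ thus vanish for $h\le i\le n-2$. For
odd $n$ the coefficient with $i=n-1$ vanishes too, because modulo $p$ this is a series in $Z^p$
and $p\nmid2k$. In either case $I(d-1)$ avoids the interval $[h,2h-2]$, so it has consecutive
elements $u\le h-1$ and $v\ge2h-1$. By Lemma \ref{l:gap}, $v$ is a power of $p$ and $v\mid d-1+u$.
Hence
$$
 (1-Z)^{-d}\equiv(1-Z)^{u-1}\pmod{p,\,Z^v}.
$$
As $\gamma_h\ne0$ and $u<h<v$, we must have $u=0$. So $d=mv+1$ with $m\ge1$ and
$$
 2m\le\frac{n^2-n-2}{2h-1}.
$$
The right side is less than $n-1$ for odd $n$, and less than $n$ for even $n$. Thus $2m\le n-2$,
contrary to Lemma \ref{l:cauchy}.

In the remaining cases $G_{k-1}\ne0$. Hence $n=2k$ and $d=2k^2-k-\sigma$ with $\sigma\in\{0,1\}$.

{\bf Case 2: $k=3$.} If $d=14$, then $\Lambda=468=2^2\cdot3^2\cdot13$, so $p=3$ or $p=13$.
Accordingly we use $d\mid27+1$ or $d=13+1$. If $d=15$, then $\Lambda=952=2^3\cdot7\cdot17$ and
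$\gamma_3=680=40\cdot17$, so $p=7$ and $d=2\cdot7+1$. Each possibility contradicts Lemma
\ref{l:cauchy}.

{\bf Case 3: $k\ge4$ and $g_0\ne0$.} Lemma \ref{l:hankel} with $L=k-2$ gives
$\gamma_{i-1}=\lambda\gamma_i$ for $k<i\le2k-2$, and $\gamma_{k-1}\ne\lambda\gamma_k$. Here
$\lambda\ne0$ since $\gamma_k\ne0$, so (\ref{f:lambda}) holds. Now (\ref{f:gamma}) gives
$k(\gamma_k-\gamma_{k-1})=0$, so $p\mid k$. Then $1\equiv d\equiv-\sigma\pmod p$, which is
impossible for odd $p$.

{\bf Case 4: $k\ge4$ and $g_0=0$.} Now Lemma \ref{l:hankel} gives $\gamma_i=0$ for $k<i\le2k-2$. So
$u=k$ and some $v\ge2k-1$ are consecutive in $I(d)$. In the notation of Lemma \ref{l:gap} we have
$Q\ge v-u>1$, and hence $u_0\ge1$, because $p\nmid d$. Thus $v>2(u-u_0)$ and $Q=v\ge2k-1$. For some
integer $m$ we have
$$
 mQ=d+k=2k^2-\sigma,\qquad 1\le m\le k.
$$
If $\sigma=0$, then $p$ divides $k$ and hence $d$, which is false. So $\sigma=1$, and $0\notin A$ by
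Proposition \ref{p:det}. The matrix
$$
 \big((a^Q+b^Q)^m-(a+b)^k\big)_{a,b\in A}
$$
is diagonal, with entries $\eps_b(2b)^{d+k}$. By Proposition \ref{p:psi} it has rank $2k$. Its
columns lie in the span of the functions $1,a,\dots,a^k,a^Q,\dots,a^{mQ}$, so $2k\le k+m+1$. Hence
$m=k-1$ or $m=k$. Neither of these numbers divides $2k^2-1$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only part 2 remains. Suppose that $A\rs A=H$ and that $H$ is not degenerate. Then $n=|A|\ge2$ and
$d\le\binom n2$. By Theorem \ref{t:inverse} we have $n\le4$. If $p=2$, then $A+A=H\cup\{0\}$, which
is excluded by (\ref{f:diag}) and Theorem \ref{t:AB}(a). So $p$ is odd. Let $S$ be the sum of the
elements of $A$, and recall that the elements of $H$ sum to zero when $d>1$.

If $n=2$, we obtain Example \ref{e:sets}(a). If $n=3$, the three sums are distinct, so $d=3$ and
$2S=0$. Hence $H=\{S-a:a\in A\}=-A$.

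Let $n=4$. The six sums form three complementary pairs, each with total $S$. Two sums can coincide
only if they are complementary, and then both equal $S/2$. So there is at most one coincidence. If
there is one, then $d=5$ and $5S/2=0$. Since $p\nmid d$, this gives $0=S/2\in H$, which is absurd.
Thus $d=6$ and $3S=0$, so $S=0$.

The three sums containing a given $a\in A$ are therefore $\pm1,\pm\omega,\pm\omega^2$ for some
choice of signs, and they add up to $2a$. Passing from $a$ to another element $a'$ keeps the sum
$a+a'$ and negates the other two. Hence the three signs agree for some element of $A$. That element
is $0$, and $A=\pm\{0,1,\omega,\omega^2\}$.
\end{proof}

\Sec{Concluding remarks}

We have not classified the decompositions $H=A+B$ with unrelated summands. If $H\cup\{0\}$ is not
a subfield and $|A|,|B|\ge2$, then Theorem \ref{t:inverse} confines them to the range
$d\le|A||B|<3d/2$. For the equations of Theorem \ref{t:main} the symmetry $a+a'=a'+a$ supplies a
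factor of two, and our arguments depend on it. Is $d=4$ the only possibility, as it is over prime
fields \cite{RT}?

The constant $3/4$ in Corollary \ref{c:AA} cannot be replaced by anything smaller than $1/2$. To
see this, take an odd prime power $Q\ge11$ and the subgroup $H\subseteq\F_{Q^2}^*$ of order
$2(Q-1)$. By Proposition \ref{p:sub} it contains a sumset $A+A=\F_Q^*$ of size $d/2$. It would be
interesting to know whether $1/2$ is the right constant, both for $A+A$ and for $A\rs A$.

\end{document}
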